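\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb,a4wide}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\ui}{\mathrm{i}}
\newcommand{\skl}{\mathrm{S}}
\newcommand{\scl}{\mathrm{S}^0_{\mathrm{cl}}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\rz}{{\mathbb R}}
\newcommand{\kz}{{\mathbb C}}

\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\mtr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}

\title{\bf Quantum ergodicity for Pauli Hamiltonians\\ from a sum rule}
\author{Claude}
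\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bolte and Glaser showed that a particle with spin 1/2 is quantum ergodic, in
energy windows of width $O(\hbar)$, when the combined translational and spin
dynamics is ergodic. We give a short proof of this theorem. The necessary
information on the narrow windows is drawn from the Thomas-Reiche-Kuhn sum
rule for finite matrices and the leading-order Weyl law. The proof needs no
Egorov theorem, no Fourier integral operators and no Tauberian theorem.
\end{abstract}

\section{Introduction}
\label{sec1}

A basic question of quantum chaos is how eigenfunctions are distributed in
phase space. The quantum ergodicity theorem answers it for classically ergodic
systems: in the semiclassical limit almost all eigenfunctions spread uniformly
over the energy shell. For Laplacians on compact manifolds it is due to
Shnirelman \cite{Shn74}, Zelditch \cite{Zel87} and Colin de Verdi\`ere
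\cite{Col85}, and for scalar semiclassical Hamiltonians to Helffer, Martinez
and Robert \cite{HelMarRob87}. Recent accounts are \cite{Dya22,Non26}.

For a particle with spin, ergodicity of the translational motion does not
suffice. Bolte and Glaser \cite{BolGla00} proved quantum ergodicity for Pauli
Hamiltonians with spin 1/2 when an $\SU(2)$-extension of the Hamiltonian flow
is ergodic. Arbitrary spin, under a weaker ergodicity assumption, was treated
in \cite{BolGlaKep01}, and matrix valued principal symbols in \cite{BolGla04}.

The theorem of \cite{BolGla00} assumes ergodicity at one energy $E$ only, and
concerns the eigenvalues in $[E-\hbar\om,E+\hbar\om]$, with $\om>0$ arbitrarily
small. The familiar short argument for macroscopic windows \cite{Dya22} does
not reach this scale. The proofs in \cite{BolGla00,BolGlaKep01,BolGla04} rest
on a matrix valued Egorov theorem and on a Szeg\"o limit formula for the narrow
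window. The latter is obtained by approximating the propagator by a Fourier
integral operator, evaluating its trace by stationary phase, and applying a
Tauberian lemma. For the scalar Laplacian, Dyatlov and Guillarmou
\cite[App.~D]{DyaGui14} shortened the argument by noting that an upper bound
suffices to control the variance; their bound, too, comes from Fourier
integral operators.

Our aim is to prove the theorem of Bolte and Glaser without the propagator.
Let $F$ be an increasing function that passes from $-1$ to $1$ across the
window, and consider
\begin{equation*}
\tr\,F(\hat H)\,[A,[\hat H,A]] \ .
\end{equation*}
To leading order this trace does not depend on the details of $F$, so that the
ordinary Weyl law evaluates it; the result is an integral over the energy
shell. On the other hand, in an eigenbasis it is a sum of terms of one sign,
whose weights resolve the scale $\hbar$. Comparing the two expressions gives
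both estimates that we need: a lower bound on the number of eigenvalues in the
window, and an upper bound on the mean square of an observable there.

Several ingredients are borrowed. The expansion of the double commutator is
the Thomas-Reiche-Kuhn sum rule, whose weighted forms have been used for
universal eigenvalue inequalities by Harrell and Stubbe \cite{HarStu97} and by
Levitin and Parnovski \cite{LevPar02}. The idea that a single non-periodic
orbit constrains the spectrum goes back to Helton \cite{Hel77}. Estimating the
variance through time averages is the method of \cite{Zel96,ZelZwo96}, adapted
to spin in \cite{BolGla00}, and commutators take the place of the Egorov
theorem in \cite{ColHilTre18}. What we believe to be new is the derivation of
the two window estimates from the sum rule.

Section \ref{sec2} fixes the setting and lists the standard facts that we use.
The sum rule and the two estimates are proven in section \ref{sec3}, and
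quantum ergodicity in section \ref{sec4}. Section \ref{sec5} comments on the
scope of the argument.

\section{Semiclassical background}
\label{sec2}

We write $z=(p,x)\in\rz^{2d}$ for points in phase space, and $\hat B$ for the
$\hbar$-Weyl quantisation on $L^2(\rz^d)\otimes\kz^2$ of a symbol $B$ with
values in $\kz^{2\times2}$. Scalar functions are identified with multiples of
the unit matrix. An order function is a positive function $m$ with
$m(z)\le C\langle z-z'\rangle^N m(z')$. The class $\skl(m)$ consists of the
symbols all of whose derivatives are $O(m)$, uniformly in $\hbar\in(0,1]$, and
$\scl(m)$ of those with an expansion $B\sim\sum_{j\ge0}\hbar^jB_j$ in
$\skl(m)$. The $B_j$ are independent of $\hbar$, and $B_0$ is the principal
symbol.

As in \cite{BolGla00}, the Hamiltonian has a hermitian symbol $H\in\scl(m)$,
$m\ge1$, with a scalar principal symbol $H_0$ and a traceless subprincipal
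symbol $H_1$. For some $E\in\rz$ and $\ve,C>0$ we assume:
\begin{enumerate}
\item $H_0$ is bounded from below.
\item $H_0^{-1}([E-\ve,E+\ve])$ is compact.
\item This set contains no critical point of $H_0$.
\item $|H_0+\ui|\ge C\,m$.
\end{enumerate}
We use the following facts from the basic calculus, see
\cite[ch.~7--9]{DimSjo99}; for matrix valued symbols see also \cite{Dim93}.
\begin{enumerate}
\item[(a)] If $A\in\scl(m_1)$ and $B\in\scl(m_2)$, then $\hat A\hat B$ has a
symbol in $\scl(m_1m_2)$ with principal part $A_0B_0$. If $A_0$ is scalar,
$\frac{\ui}{\hbar}[\hat A,\hat B]$ has a symbol in the same class, with
principal part $\{A_0,B_0\}+\ui[A_1,B_0]$. Here
$\{A,B\}=\partial_pA\cdot\partial_xB-\partial_xA\cdot\partial_pB$.
\item[(b)] The operator norm satisfies $\|\hat B\|_\cL\le C\|B\|_{C^M}$, with
$C$ and $M$ depending only on $d$. In particular, $\hat B=\hat B_0+O(\hbar)$
in norm for $B\in\scl(1)$.
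\item[(c)] If $B\in\skl(\langle z\rangle^{-r})$ for all $r$, then $\hat B$ is
of trace class and $\tr\hat B=(2\pi\hbar)^{-d}\int\mtr B\,\ud z$.
\item[(d)] For small $\hbar$, $\hat H$ is essentially self-adjoint, with
discrete spectrum in $(E-\ve,E+\ve)$. For $f\in C_0^\infty(\rz)$ the operator
$f(\hat H)$ has a symbol in $\scl(m^{-r})$ for all $r$, with principal part
$f(H_0)$.
\end{enumerate}
Let $\{\psi_k\}$ be any complete orthonormal system of eigenvectors for the
eigenvalues $E_k\in(E-\ve,E+\ve)$, and put
$A_{jk}:=\langle\psi_j,A\psi_k\rangle$ for an operator $A$. Our only spectral
input is the Weyl law with a fixed cut-off. We recall its proof.

\begin{lemma}
\label{Weyl}
Let $f\in C_0^\infty((E-\ve,E+\ve))$ and $Q\in\scl(1)$. Then
\begin{equation*}
\lim_{\hbar\to0}\,(2\pi\hbar)^d\sum_k f(E_k)\,\hat Q_{kk}
=\int f(H_0)\,\mtr Q_0\ \ud z\ .
\end{equation*}
\end{lemma}
\begin{proof}
Take a real $f_1\in C_0^\infty((E-\ve,E+\ve))$ equal to one on $\supp f$. Then
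$\kappa:=f_1(H_0)$ has compact support, and by (b) and (d),
$\hat\kappa\psi_k=\psi_k+O(\hbar)$ uniformly for $E_k\in\supp f$. The number
of such $k$ is thus at most $2\tr\hat\kappa^2=O(\hbar^{-d})$. Hence the sum
equals $\tr(f(\hat H)\hat Q\hat\kappa)+O(\hbar^{1-d})$, and (a) and (c)
evaluate this trace.
\end{proof}

On the classical side, $X:=\{H_0,\cdot\}$ generates the Hamiltonian flow
$\Phi^t$. It preserves the normalised Liouville measure
$\ud\mu_E=(\vol\Om_E)^{-1}\delta(H_0-E)\,\ud z$ on the non-empty energy shell
$\Om_E=H_0^{-1}(E)$. We put
\begin{equation*}
\mu_E(B):=\int B\ \ud\mu_E\ ,\qquad
\|B\|_E^2:=\tfrac12\mtr\mu_E(B^\dagger B)\ ,\qquad
DB:=XB+\ui[H_1,B]\ .
\end{equation*}
By (a), $DB_0$ is the principal symbol of $\frac{\ui}{\hbar}[\hat H,\hat B]$.
Finally we fix
\begin{equation*}
J:=(E-\ve/2,E+\ve/2)\ ,\qquad U:=H_0^{-1}(J)\ ,\qquad
\cD:=C_0^\infty(U)\otimes\kz^{2\times2}\ ,
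\end{equation*}
and a real $\chi\in C_0^\infty((E-\ve,E+\ve))$ equal to one on $J$. Elements
of $\cD$ do not depend on $\hbar$.

\section{Sum rule and estimates in the spectral window}
\label{sec3}

Fix $\om>0$ and let $I:=[E-\hbar\om,E+\hbar\om]$. We rescale the eigenvalues
to $\la_k:=(E_k-E)/\hbar$ and write $k\in I$ for $|\la_k|\le\om$. The number
of these $k$ is $N_I$.

Let $a\in C_0^\infty(U)$ be real and scalar. By a \emph{localised
quantisation} of $a$ we mean a self-adjoint operator $A$ whose symbol is in
$\scl(m^{-r})$ for all $r$, with principal part $a$, and whose range lies in
the span of the $\psi_k$ with $E_k\in\supp\chi$. An example is
$\chi(\hat H)\hat a\chi(\hat H)$. Such an operator is a finite hermitian
matrix in the basis $\{\psi_k\}$. By (a),
$\dot A:=\frac{\ui}{\hbar}[\hat H,A]$ is a localised quantisation of $Xa$, and
\begin{equation}
\label{Adot}
\dot A_{jk}=\ui(\la_j-\la_k)\,A_{jk}\ .
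\end{equation}
For $L>0$ let $F(\la):=\max\{-1,\min\{1,\la/L\}\}$ and define
\begin{equation*}
R_L(A):=\sum_{j,k}w_{jk}\,|A_{jk}|^2\ ,\qquad
w_{jk}:=\bigl(F(\la_j)-F(\la_k)\bigr)(\la_j-\la_k)\ge0\ .
\end{equation*}

\begin{prop}[Sum rule]
\label{sumrule}
If $A$ is a localised quantisation of $a$, then for every $L>0$
\begin{equation*}
\lim_{\hbar\to0}\hbar^{d-1}R_L(A)=\gamma\,\|Xa\|_E^2\ ,\qquad
\gamma:=4\,(2\pi)^{-d}\vol\Om_E\ .
\end{equation*}
\end{prop}
\begin{proof}
As $a$ and $Xa$ are scalar, $Q:=\frac{\ui}{\hbar}[A,\dot A]$ has a symbol in
$\scl(1)$ with principal part $\{a,Xa\}$. From (\ref{Adot}) we get the
Thomas-Reiche-Kuhn identity
$\hbar\,Q_{jj}=2\sum_k(\la_j-\la_k)|A_{jk}|^2$. Multiplying by $F(\la_j)$,
summing over $j$ and symmetrising in $j,k$ gives
\begin{equation}
\label{TRK}
\hbar^{d-1}R_L(A)=\hbar^d\sum_jF(\la_j)\,Q_{jj}\ .
\end{equation}
For small $\eta>0$ choose $f\in C_0^\infty((E-\ve,E+\ve))$ that increases from
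$-1$ to $1$ on $[E-\eta,E+\eta]$ and equals $\sgn(\cdot-E)$ on the rest of
$\supp\chi$. Once $\hbar L<\eta$, replacing $F(\la_j)$ by $f(E_j)$ changes
(\ref{TRK}) by at most
\begin{equation*}
2\,\|Q\|_\cL\ \hbar^d\,\#\{j\mid|E_j-E|\le\eta\}\ .
\end{equation*}
By Lemma \ref{Weyl} and conditions 2 and 3, the limit superior of this error
is $O(\eta)$. Lemma \ref{Weyl} and an integration by parts also give
\begin{equation*}
\lim_{\hbar\to0}\,(2\pi\hbar)^d\sum_jf(E_j)\,Q_{jj}
=2\int f(H_0)\,\{a,Xa\}\ \ud z=2\int f'(H_0)\,(Xa)^2\ \ud z\ .
\end{equation*}
As $\eta\to0$ we have $f'\to2\delta(\cdot-E)$ on $J$, so that the last
expression tends to $4\vol\Om_E\,\|Xa\|_E^2$.
\end{proof}

Each of the next two estimates follows by applying the sum rule to $A$ and to
$\dot A$.

\begin{prop}[Lower bound]
\label{lower}
If $\Phi^t$ has a non-periodic orbit on $\Om_E$, then
$\liminf_{\hbar\to0}\hbar^{d-1}N_I>0$.
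\end{prop}
\begin{proof}
Let $A$ be a localised quantisation of $a$, and take $L=\om$. Since
$w_{jk}|A_{jk}|^2\le\om^{-1}|\dot A_{jk}|^2$, the pairs with $j\in I$ or
$k\in I$ contribute at most $2\om^{-1}\|\dot A\|_\cL^2N_I$ to $R_\om(A)$. For
any other pair with $w_{jk}\neq0$ the eigenvalues lie on opposite sides of the
window, so that $|A_{jk}|\le|\dot A_{jk}|/(2\om)$. Therefore
\begin{equation*}
2\om^{-1}\|\dot A\|_\cL^2\,N_I\ \ge\ R_\om(A)-(2\om)^{-2}R_\om(\dot A)\ .
\end{equation*}
As $\|\dot A\|_\cL$ is bounded, by Proposition \ref{sumrule} it suffices to
find $a$ with
\begin{equation}
\label{slow}
\|X^2a\|_E<2\om\,\|Xa\|_E\ .
\end{equation}

We take a function that varies slowly along the non-periodic orbit. Fix a real
$\alpha\in C_0^\infty((-1,1))$, $\alpha\neq0$, and $T>0$ with
$\|\alpha''\|_{L^2}<2\om T\|\alpha'\|_{L^2}$. If $\Sigma\subset\Om_E$ is a
sufficiently small transversal disc through a point of the orbit, then
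$(t,y)\mapsto\Phi^t(y)$ embeds $[-T,T]\times\Sigma$ in $\Om_E$. In these
coordinates $X=\partial_t$, and the invariant measure $\mu_E$ has the form
$\ud t\,\ud\sigma(y)$. Hence $a=\alpha(t/T)\beta(y)$ satisfies (\ref{slow}) for
any real $\beta\in C_0^\infty(\Sigma)$, $\beta\neq0$. Extend $a$ by zero to
$\Om_E$, and then to an element of $C_0^\infty(U)$.
\end{proof}

Under the assumption of Proposition \ref{lower} we can define a seminorm $q$
on $\cD$ by
\begin{equation*}
q(B)^2:=\limsup_{\hbar\to0}\frac{1}{N_I}\sum_{k\in I}\|\hat B\psi_k\|^2\ .
\end{equation*}
For each $\hbar$-independent $G\in\skl(1)$ we have
$\widehat{GB}=\hat G\hat B+O(\hbar)$, and thus
\begin{equation}
\label{module}
q(GB)\le K_G\,q(B)\ .
\end{equation}
Here and below, constants denoted by $K$ are independent of $B$ and $a$.

\begin{prop}[Upper bound]
\label{upper}
If $\Phi^t$ has a non-periodic orbit on $\Om_E$, then for all $B\in\cD$
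\begin{equation*}
q(B)\le K\,\bigl(\|B\|_E+\|DB\|_E+\|D^2B\|_E\bigr)\ .
\end{equation*}
\end{prop}
\begin{proof}
Let $A$ be a localised quantisation of $a$, and take $L=2\om$. For $j\in I$ and
$s:=|\la_j-\la_k|$ we have $2\om\,w_{jk}\ge s\min\{s,\om\}$, and hence
$s^2\le2\om\,w_{jk}\,(1+s^2/\om^2)$. Multiplying by $|A_{jk}|^2$ and summing
gives
\begin{equation*}
\sum_{j\in I}\|\dot A\psi_j\|^2\le2\om\,R_{2\om}(A)+2\om^{-1}R_{2\om}(\dot A)\ .
\end{equation*}
Since $\dot A=\widehat{Xa}+O(\hbar)$, Propositions \ref{sumrule} and
\ref{lower} yield
\begin{equation}
\label{derivative}
q(Xa)\le K\,\bigl(\|Xa\|_E+\|X^2a\|_E\bigr)\ .
\end{equation}
Applying this to the real and imaginary parts of the matrix entries, and using
(\ref{module}) with constant $G$, extends (\ref{derivative}) to all $a\in\cD$.

It remains to express $B$ through derivatives along the flow. The coordinate
functions $z_1,\dots,z_{2d}$ satisfy $\sum_\nu(Xz_\nu)^2=|\nabla H_0|^2$, so
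that by the Leibniz rule
\begin{equation*}
B=\sum_{\nu=1}^{2d}G_\nu\,\bigl(X(z_\nu B)-z_\nu XB\bigr)\ ,\qquad
G_\nu:=\frac{\chi(H_0)\,Xz_\nu}{|\nabla H_0|^2}\in C_0^\infty(\rz^{2d})\ .
\end{equation*}
Now (\ref{module}) and (\ref{derivative}) give
$q(B)\le K(\|B\|_E+\|XB\|_E+\|X^2B\|_E)$. After enlarging $K$ we may replace
$X$ by $D$, because $X=D-\ui[H_1,\cdot\,]$ and $H_1$ is smooth on the compact
set $\Om_E$.
\end{proof}

\section{Quantum ergodicity}
\label{sec4}

For $z\in U$ the spin is transported along the orbit of $z$ by the solution of
\begin{equation*}
\partial_tu(z,t)+\ui H_1(\Phi^t(z))\,u(z,t)=0\ ,\qquad u(z,0)=1\ ,
\end{equation*}
which is called $d$ in \cite{BolGla00}. It takes values in $\SU(2)$ and
satisfies $u(z,t+s)=u(\Phi^t(z),s)\,u(z,t)$. Therefore
\begin{equation*}
Y^t(z,g):=\bigl(\Phi^t(z),u(z,t)\,g\bigr)
\end{equation*}
is a flow on $\cM:=\Om_E\times\SU(2)$. It preserves the product $\mu$ of
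$\mu_E$ and normalised Haar measure. The following is Theorem 4.1 of
\cite{BolGla00}, with the density-one subsequence written as a family of index
sets.

\begin{theorem}[Quantum ergodicity]
\label{QE}
Let $\hat H$ be as in section \ref{sec2}, let $\om>0$, and suppose that $Y^t$
is ergodic on $\cM$ with respect to $\mu$. Then $N_I>0$ for small $\hbar$, and
for every choice of the orthonormal eigenvectors $\psi_k$ there are sets
$\Lambda(\hbar)\subset\{k\mid E_k\in I\}$ with $\#\Lambda(\hbar)/N_I\to1$ such
that for all $B\in\scl(1)$
\begin{equation}
\label{qe}
\lim_{\hbar\to0}\ \max_{k\in\Lambda(\hbar)}\,
\Bigl|\langle\psi_k,\hat B\psi_k\rangle-\tfrac12\mtr\mu_E(B_0)\Bigr|=0\ .
\end{equation}
The sets $\Lambda(\hbar)$ do not depend on $B$.
\end{theorem}
\begin{proof}
We first check that section \ref{sec3} applies. As $Y^t$ is ergodic and $\mu$
has full support, $Y^t$ has a dense orbit. If $z$ is periodic with period
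$\tau$, then $u(z,\tau)$ lies in a circle subgroup $\mathbb T\subset\SU(2)$,
and the orbit of $(z,g)$ is contained in
$\{Y^t(z,hg)\mid0\le t\le\tau,\ h\in\mathbb T\}$. This compact set has
dimension at most two, whereas $\dim\cM\ge4$. The dense orbit must therefore
lie over a non-periodic orbit of $\Phi^t$.

Next we reduce to observables in
$\cD_0:=\{B\in\cD\mid\mtr\mu_E(B)=0\}$. Choose $f\in C_0^\infty(J)$ equal to
one near $E$, so that $f(\hat H)\psi_k=\psi_k$ for $k\in I$ and small $\hbar$.
By (a), (b) and (d), the difference in (\ref{qe}) agrees, up to $O(\hbar)$
uniformly in $k\in I$, with the expectation value of the quantisation of
$f(H_0)\bigl(B_0-\frac12\mtr\mu_E(B_0)\bigr)\in\cD_0$.

So let $B\in\cD_0$. We claim that
\begin{equation}
\label{variance}
S_2(B):=\frac{1}{N_I}\sum_{k\in I}|\hat B_{kk}|^2\longrightarrow0
\qquad\text{as }\hbar\to0\ .
\end{equation}
The transported symbols $B(t)(z):=u(z,t)^\dagger B(\Phi^t(z))\,u(z,t)$ belong
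to $\cD$ and satisfy
\begin{equation*}
\partial_tB(t)=D\bigl(B(t)\bigr)=(DB)(t)\ ,\qquad\|B(t)\|_E=\|B\|_E\ .
\end{equation*}
An integration by parts shows that
\begin{equation*}
B_T:=\frac1T\int_0^TB(t)\ \ud t=B+DG\ ,\qquad
G:=\int_0^T\Bigl(1-\frac tT\Bigr)B(t)\ \ud t\in\cD\ .
\end{equation*}
For fixed $T$ we have
$\widehat{DG}=\frac{\ui}{\hbar}[\hat H,\hat G]+O(\hbar)$, and this commutator
has expectation value zero in every $\psi_k$. Hence, by the Cauchy-Schwarz
inequality and Proposition \ref{upper},
\begin{equation}
\label{S2bound}
\limsup_{\hbar\to0}S_2(B)^{1/2}\le q(B_T)
\le K\,\bigl(\|B_T\|_E+\|DB_T\|_E+\|D^2B_T\|_E\bigr)\ ,
\end{equation}
with $K$ independent of $T$. The last two terms are $O(1/T)$, because
\begin{equation*}
DB_T=\frac{B(T)-B}{T}\ ,\qquad D^2B_T=\frac{(DB)(T)-DB}{T}\ .
\end{equation*}
For the first term consider the function $(z,g)\mapsto g^\dagger B(z)g$ on
$\cM$. Its mean commutes with $\SU(2)$ and has trace $\mtr\mu_E(B)=0$, so it
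vanishes. Its average along $Y^t$ over $[0,T]$ is $g^\dagger B_T(z)g$. Von
Neumann's ergodic theorem thus gives $\|B_T\|_E\to0$. Letting $T\to\infty$ in
(\ref{S2bound}) proves (\ref{variance}).

Finally we extract the index sets by the usual argument \cite{Zel87,Col85}.
Let $B^{(1)},B^{(2)},\dots$ be dense in $\cD_0$ for the $C^M$-norm of (b), and
put
\begin{equation*}
\theta_k:=\sum_{r\ge1}2^{-r}\min\bigl\{1,|\hat B^{(r)}_{kk}|^2\bigr\}\ ,\qquad
\bar\theta:=\frac{1}{N_I}\sum_{k\in I}\theta_k\ ,\qquad
\Lambda(\hbar):=\{k\in I\mid\theta_k\le\bar\theta^{1/2}\}\ .
\end{equation*}
By (\ref{variance}) and dominated convergence $\bar\theta\to0$, and by
Markov's inequality $\#\Lambda(\hbar)/N_I\ge1-\bar\theta^{1/2}$. The relation
(\ref{qe}) holds for each $B^{(r)}$ by construction. By (b) it then holds on
all of $\cD_0$, and by the reduction above for all $B\in\scl(1)$.
\end{proof}

\section{Discussion}
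\label{sec5}

In \cite{BolGla00} it is also assumed that
$\partial_p^\alpha\partial_x^\beta H_j$ is bounded on all of phase space for
$|\alpha|+|\beta|+2j\ge2$. That condition serves the Egorov theorem and was not
needed here. The consequences drawn there for Wigner and Husimi transforms
depend only on (\ref{qe}) and carry over.

Under the hypotheses of Theorem \ref{QE} the Szeg\"o limit formula becomes a
corollary: averaging (\ref{qe}) over the window gives
$N_I^{-1}\sum_{k\in I}\hat B_{kk}\to\frac12\mtr\mu_E(B_0)$. We have not derived
the exact asymptotics of $N_I$, which the trace formula provides but which is
not part of the theorem. The lower bound of Proposition \ref{lower} takes its
place. Some dynamical assumption is needed for that bound, since for the
isotropic harmonic oscillator a window with small $\om$ can be empty.

Ergodicity of $Y^t$ entered only twice: to provide a non-periodic orbit, and to
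show that $\|B_T\|_E\to0$. The maps $B\mapsto B(t)$ form a unitary group on
the square-integrable matrix functions on $\Om_E$. By von Neumann's theorem
the second property therefore holds whenever the only invariant functions are
the constant multiples of the unit matrix. This condition, together with one
non-periodic orbit, thus suffices for quantum ergodicity. In this form the
proof applies to $n\times n$ symbols with scalar $H_0$ and arbitrary hermitian
$H_1$, with $\frac1n\mtr$ in place of $\frac12\mtr$. The condition fails in
Keppeler's counterexample \cite[sec.~5]{BolGla00}, where $H_1$ is everywhere
proportional to one Pauli matrix, which is then invariant.

\end{document}
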